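\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),topsep=0.5ex,itemsep=0.3ex}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\si}{\sigma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\op}{^{\mathrm{op}}}
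\newcommand{\free}{\mathop{\text{\Large $\ast$}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Von Neumann couplings, trees and rigidity of\\[0.5ex] direct products and free products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Drimbe and Vaes showed that the free products $\free_{n \in \cF} \F_2^n$, where $\cF$ runs over the sets of integers $n \geq 2$, lie in distinct von Neumann equivalence classes, and that no two of their group von Neumann algebras are W$^*$-correlated. We give a short, self-contained proof. It takes place inside a von Neumann coupling and rests on a single averaging argument, applied once to Cayley trees and once to Bass--Serre trees. It uses no deformations, no solidity theorems and no structure theory of amalgamated free product von Neumann algebras.
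\end{abstract}

\section{Introduction and main results}

Two countable groups are \emph{von Neumann equivalent} if they have commuting, trace preserving actions on a semifinite von Neumann algebra, each with a fundamental domain of finite trace. Such a pair of actions is called a \emph{coupling}. Ishan, Peterson and Ruth introduced this relation in \cite{IPR19} and showed that it follows from measure equivalence, and also from isomorphism of the group von Neumann algebras. Its counterpart for finite von Neumann algebras, in the version of \cite{BV22}, is called \emph{W$^*$-correlation} in \cite{DV25}.

Drimbe and Vaes were the first to exhibit uncountably many von Neumann equivalence classes of groups. The purpose of this paper is to give an elementary proof of their theorem, in both of the forms \cite[Theorem A and Theorem 6.4]{DV25}. We write $\F_2^n$ for the direct product of $n$ copies of $\F_2$.

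\begin{letterthm}[See Theorem \ref{thm.family}]\label{thm.A}
Put $G_\cF = \free_{n \in \cF} \F_2^n$ for $\cF \subset \{2,3,\ldots\}$. If the groups $G_\cF$ and $G_{\cF'}$ are von Neumann equivalent, or if $L(G_\cF)$ and $L(G_{\cF'})$ are W$^*$-correlated, then $\cF = \cF'$.
\end{letterthm}

For measure equivalence, the conclusion can be read off from the $\ell^2$-Betti numbers, by \cite{Gab02}. No such argument is available for von Neumann equivalence; see the discussion in \cite{DHKT26}. The proof in \cite{DV25} combines rigidity theorems for tensor products and for graph products of II$_1$ factors. These depend on the stable solidity of $L(\F_2)$, on Ioana's theorem about commuting subalgebras of amalgamated free products \cite[Theorem 6.4]{Ioa12}, on intersection and limit theorems for relative amenability, and on two lemmas that pass a W$^*$-correlation to subalgebras.

We keep the division into a direct product step and a free product step, but need none of these ingredients. Given a coupling of $G$ and $H$ and subgroups $A < G$ and $K < H$, write $A \prec K$ if some nonzero projection is fixed by $A$ and $K$ and has finite covolume for $K$ (Definition \ref{def.prec}). Theorem \ref{thm.A} follows at once from the next two statements.

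\begin{letterthm}[See Theorem \ref{thm.direct}]\label{thm.B}
If $A$ is a direct product of $n$ nonamenable groups, $K$ is a direct product of $m$ free groups of finite rank and $A \prec K$, then $n \leq m$.
\end{letterthm}

\begin{letterthm}[See Theorem \ref{thm.free}]\label{thm.C}
Consider a coupling of $\free_{i \in I} G_i$ and $\free_{j \in J} H_j$, where each free factor is the direct product of an infinite group and a nonamenable group. Every $i \in I$ then admits a $j \in J$ with $G_i \prec H_j$ and $H_j \prec G_i$.
\end{letterthm}

Both come from Proposition \ref{prop.tree}, whose idea is as follows. Suppose that $H$ acts on a tree, freely on the edges, and that $A$ and $B$ are commuting subgroups of $G$, with $A$ infinite. Each half-tree defines a projection in the coupling $\cM$. Averaging these projections over $A$ gives $B$-invariant positive elements, which behave like an operator valued probability measure on the vertices and ends of the tree. We use their square roots as weights to average the $H$-action along rays. The outcome is a $B$-equivariant positive map from $\cM$ to the finite von Neumann algebra $\cM^H$, whose value at $1$ is the mass of the ends. If $B$ is nonamenable, this map has to vanish, so that all the mass sits on the vertices. The mass of the ends is thus dealt with by an explicit formula. For a product of trees, one just composes the maps.

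Several of the ideas are borrowed. The overall strategy is a noncommutative version of Adams's boundary argument in orbit equivalence \cite{Ada94}, and averaging along rays is the usual proof that a free group acts amenably on its boundary \cite[Chapter 5]{BO08}. Obtaining invariance under one group by going to infinity in a commuting group goes back to Ozawa \cite{Oza03}. Our Lemma \ref{lem.edges} is close in spirit to the work on proper proximality in \cite{BIP18,IPR19,DKEP22}. The relation $\prec$ is Sako's measure equivalence version \cite{Sak09} of Popa's intertwining \cite{Pop03}; see \cite{DD25} for the comparison. The induction in Theorem \ref{thm.B} is that of \cite{OP03} and \cite[Lemma 5.2]{DV25}. Theorem \ref{thm.C} is of the same type as the Kurosh theorems of \cite{Oza04,IPP05,CH08} for II$_1$ factors and of \cite{AG08} for measure equivalence.

Apart from textbook facts, everything that we use is proven below. The method needs groups acting on trees. It does not reprove \cite[Theorems B and C]{DV25}, which concern arbitrary stably solid factors.

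\section{Preliminaries}

All groups are countable, with neutral element $1$. The word ``weak'' refers to the $\si$-weak topology. Given a normal semifinite faithful trace $\Tr$, we write $\|x\|_2 = \Tr(x^*x)^{1/2} \in [0,+\infty]$. Recall that $\|\cdot\|_2$, as well as $\Tr$ on the positive cone, is weakly lower semicontinuous.

\subsection{Couplings and traces}

If a group $K$ acts by $\si$ on a von Neumann algebra $\cM$, we denote the fixed point algebra by $\cM^K$ and its positive cone by $\cM^K_+$. A \emph{$K$-domain} is a projection $r \in \cM$ with $\sum_{k \in K} \si_k(r) = 1$.

\begin{definition}[{\cite[Definition 1.1]{IPR19}}]
A \emph{coupling} of $G$ and $H$ is a nonzero von Neumann algebra $\cM$ with a normal semifinite faithful trace $\Tr$ and a trace preserving action $\si$ of $G \times H$, for which there exist a $G$-domain and an $H$-domain of finite trace. The groups are \emph{von Neumann equivalent} if they have a coupling.
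\end{definition}

Fix a coupling. What we say about subgroups of $H$ also applies to subgroups of $G$, with the roles of the two groups exchanged. If $K_0 < K < H$, if $r$ is a $K$-domain and if $t$ runs through representatives of $K/K_0$, then
\begin{equation}\label{eq.subdomain}
r_0 = \sum_{t} \si_{t^{-1}}(r)
\end{equation}
is a $K_0$-domain. In particular, every subgroup $K < H$ has a domain. For $x \in \cM^K$ and any two $K$-domains $r$ and $r'$, we have
$$\|r x\|_2^2 = \sum_{k \in K} \|r x \si_k(r')\|_2^2 = \sum_{k \in K} \|\si_{k^{-1}}(r) x r'\|_2^2 = \|x r'\|_2^2 \; .$$
So the following quantities do not depend on the choice of $r$:
$$\|x\|_K := \|r x\|_2 = \|x r\|_2 \quad (x \in \cM^K) \; , \qquad \tau_K(x) := \Tr(r x r) = \|x^{1/2}\|_K^2 \quad (x \in \cM^K_+) \; .$$
Then $\tau_K$ is a normal faithful trace on $\cM^K$, as in \cite{IPR19}, and $\tau_H(1) < +\infty$. Both $\|\cdot\|_K$ and $\tau_K$ are $G$-invariant, since $G$ permutes the $K$-domains.

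\begin{lemma}\label{lem.basic}
Let $K$ be a subgroup of $G$ or of $H$.
\begin{enumerate}
\item If $K_0 < K$, $x \in \cM^{K_0}_+$ and $y = \sum_{t \in K/K_0} \si_t(x)$ is bounded, then $\tau_{K_0}(x) = \tau_K(y)$.
\item If $K$ is infinite, $x \in \cM^K_+$ and $\Tr(x) < +\infty$, then $x = 0$.
\item If $K$ is nonamenable, every $K$-invariant positive functional on $\cM$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be a $K$-domain. Using \eqref{eq.subdomain}, we get $\tau_{K_0}(x) = \sum_t \Tr(r \si_t(x) r) = \tau_K(y)$, which is (i). For (ii), note that $\Tr(x) = \sum_{k \in K} \Tr(\si_k(r) x \si_k(r)) = \sum_{k \in K} \tau_K(x)$. For (iii), compose the functional with the unital equivariant embedding $\ell^\infty(K) \to \cM : f \mapsto \sum_k f(k) \si_k(r)$. As $K$ has no invariant mean, the functional vanishes at $1$.
\end{proof}

\subsection{Intertwining of subgroups}

\begin{definition}\label{def.prec}
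For $A < G$ and $K < H$, we write $A \prec K$ if there is a nonzero projection $p \in \cM^{A \times K}$ with $\tau_K(p) < +\infty$. We define $K \prec A$ in the same way, using $\tau_A$.
\end{definition}

By taking a spectral projection, it is enough to find a nonzero $x \in \cM^{A \times K}_+$ with $\tau_K(x) < +\infty$. By Lemma \ref{lem.basic}(ii), $A \prec \{1\}$ can only hold if $A$ is finite.

Let $\cC_A$ be the closure of the convex hull of $\{\si_a \mid a \in A\}$ in the topology of pointwise weak convergence. This is a compact convex set of unital completely positive maps $\cM \to \cM$, not necessarily normal. These maps fix $\cM^A$ pointwise, and they commute with $\si_g$ whenever $g \in G \times H$ centralizes $A$. The next lemma is the minimal norm argument of \cite[Section 2]{Pop03}.

\begin{lemma}\label{lem.average}
Let $A < G$ and $L < H$ with $A \not\prec L$. If $x \in \cM^L_+$ and $\tau_L(x) < +\infty$, then $\Phi(x) = 0$ for some $\Phi \in \cC_A$.
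\end{lemma}
\begin{proof}
The set $\{\Phi(x) \mid \Phi \in \cC_A\} \subset \cM^L_+$ is weakly compact, convex and $A$-invariant. Its elements $y$ satisfy $\tau_L(y) \leq \tau_L(x)$ by lower semicontinuity, and hence $\|y\|_L < +\infty$. The norm $\|\cdot\|_L$ is weakly lower semicontinuous and comes from a scalar product, so it attains its minimum on this set at exactly one point. That point is fixed by $A$. Since $A \not\prec L$, it is zero.
\end{proof}

\subsection{\boldmath From W$^*$-correlations to couplings}

This subsection is only needed for the W$^*$-correlation half of Theorem \ref{thm.A}. A Hilbert module is of \emph{finite type} if it embeds in a finite multiple of the standard module. Following \cite[Definition 4.1]{DV25}, finite von Neumann algebras $M$ and $N$ are \emph{W$^*$-correlated} if there are a finite von Neumann algebra $P$ and a Hilbert $M$-$(P \ovt N)$-bimodule $\cH$, faithful over $M$ and over $N$, with two properties. First, the actions of $P$ and $M$ combine to a normal left action of $P\op \ovt M$. Second, $\cH$ is of finite type over $P \ovt N$ and over $P\op \ovt M$.

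The following lemma is also a consequence of \cite[Proposition 4.8]{DV25} and \cite[Theorem 1.5]{IPR19}. Here is a direct argument.

\begin{lemma}\label{lem.corr}
If $L(G)$ and $L(H)$ are W$^*$-correlated factors, then $G$ and $H$ have a coupling.
\end{lemma}
\begin{proof}
Take $P$ and $\cH$ as above. We cut down by the support of a normal tracial state on $P$, chosen so that $\cH$ stays nonzero. We then replace $P$ by $P \ovt R$ and $\cH$ by $\cH \ot L^2(R)$, where $R$ is a II$_1$ factor. Now $P$ is of type II$_1$ and has a faithful normal tracial state. Let $\cM$ be the commutant of the right $P$-action on $\cH$. Its canonical trace $\Tr$ assigns to a projection the $P$-dimension of its range. The unitaries by which $G$ and $H$ act on $\cH$ belong to $\cM$, so conjugation defines a trace preserving action of $G \times H$ on $\cM$.

Write $\cH \cong p(\C^n \ot L^2(P \ovt L(H)))$ as a right module, with $p$ a projection in $M_n(\C) \ot P \ovt L(H)$. The center of this algebra is $\cZ(P)$. Since $P$ is of type II$_1$, some projection $p_0 \in M_n(\C) \ot P$ has the same center-valued trace as $p$. So $p$ is equivalent to $p_0 \ot 1$, and $\cH \cong \cH_0 \ot \ell^2(H)$ with $\cH_0$ a right $P$-module of finite type. The projection onto $\cH_0 \ot \delta_1$ is an $H$-domain of finite trace. The same reasoning for the left $(P\op \ovt L(G))$-module $\cH$ gives a $G$-domain of finite trace.
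\end{proof}

\section{Couplings and actions on trees}\label{sec.trees}

This section contains the analytic part of the proof. We fix a coupling $\cM$ of $G$ and $H$, together with the following data.
\begin{itemize}
\item Subgroups $A \times B < G$ and $K \times L < H$ such that $A \not\prec L$.
\item A projection $p \in \cM$ that is fixed by $A$, $B$, $K$ and $L$, and satisfies $\tau_{K \times L}(p) < +\infty$.
\item An action of $K$ on a countable tree $T$ that is free on the oriented edges.
\end{itemize}
We denote the vertex set of $T$ by $V$ and the distance by $d$. If $v$ and $w$ are adjacent, we write $v \sim w$ and denote by $vw$ the edge oriented from $v$ to $w$. The tree need not be locally finite. On a first reading, one may take $L = \{1\}$, $K = H$ and $p = 1$.

\begin{proposition}\label{prop.tree}
There exist elements $x_v \in \cM_+^{B \times L}$, $v \in V$, and a positive linear map $\Psi : \cM \to \cM^K$ with the following properties.
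\begin{enumerate}
\item We have $\si_k(x_v) = x_{kv}$ for all $k \in K$ and $v \in V$.
\item The map $\Psi$ commutes with the actions of $B$ and $L$.
\item We have $\Psi(1) = \Psi(p) = p - \sum_{v \in V} x_v$.
\item If $T$ is locally finite and $K$ acts freely on $V$, then all $x_v$ are zero.
\end{enumerate}
\end{proposition}

We first construct the masses of the half-trees.

\begin{lemma}\label{lem.edges}
There exist elements $y_{vw} \in \cM_+^{B \times L}$, indexed by the oriented edges of $T$, such that
\begin{equation}\label{eq.edges}
\si_k(y_{vw}) = y_{kv,kw} \;\;\text{for $k \in K$} \; , \qquad y_{vw} + y_{wv} = p \; , \qquad \sum_{w : w \sim v} y_{vw} \leq p \; .
\end{equation}
If $T$ is locally finite and $K$ acts freely on $V$, the last inequality is an equality.
\end{lemma}
\begin{proof}
Choose a $(K \times L)$-domain $r$ and put $r_k = \sum_{l \in L} \si_{kl}(r)$ for $k \in K$. These projections lie in $\cM^L$, have sum $1$ and satisfy $\si_k(r_s) = r_{ks}$. By Lemma \ref{lem.basic}(i), $\tau_L(p r_1 p) = \tau_{K \times L}(p) < +\infty$. Lemma \ref{lem.average} gives $\Phi \in \cC_A$ with $\Phi(p r_1 p) = 0$. Since $\Phi$ commutes with the action of $K$,
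\begin{equation}\label{eq.kill}
\Phi(p r_k p) = 0 \quad\text{for all $k \in K$.}
\end{equation}
Fix a vertex $o$ and define
$$S_{vw} = \{k \in K \mid d(ko,w) < d(ko,v)\} \; , \qquad \chi_{vw} = \sum_{k \in S_{vw}} r_k \; , \qquad y_{vw} = \Phi(p \chi_{vw} p) \in \cM^L_+ \; .$$
We have $k S_{vw} = S_{kv,kw}$ and $K = S_{vw} \sqcup S_{wv}$. For fixed $v$, the sets $S_{vw}$ form a partition of $\{k \mid ko \neq v\}$. This gives \eqref{eq.edges}, the last inequality being checked on finite partial sums. If $v$ has finitely many neighbors and $ko = v$ for at most one $k$, equality follows from \eqref{eq.kill}.

It remains to show that $y_{vw}$ is fixed by every $b \in B$. We fix $b$ and drop the index $vw$. For a finite set $F \subset K$, put
$$p_F = \sum_{s \in F} \; \sum_{k \in K} \si_b(r_k) \, p \, r_{ks} \qquad\text{and}\qquad c_F = p - p_F \; .$$
The terms of each inner sum have orthogonal left supports and orthogonal right supports, so this sum converges strongly to an element of $\cM^{K \times L}$. Now $\si_b(r)$ is a $(K \times L)$-domain below $\si_b(r_1)$, and $\|\si_b(r) p\|_2 = \|p\|_{K \times L} < +\infty$. Therefore
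\begin{equation}\label{eq.tail}
\|c_F\|_{K \times L} = \Bigl\| \si_b(r) \, p \, \Bigl(1 - \sum_{s \in F} r_s\Bigr) \Bigr\|_2 \to 0 \quad\text{as $F$ increases to $K$.}
\end{equation}
Next,
$$p \, \bigl(\si_b(\chi) p_F - p_F \chi\bigr) \, p = \sum_{s \in F} \; \sum_{k \in K} \bigl(1_S(k) - 1_S(ks)\bigr) \; p \, \si_b(r_k) \, p \, r_{ks} \, p \; .$$
A coefficient is nonzero only if $k^{-1}$ moves the edge $vw$ into the segment between $o$ and $so$. As $K$ acts freely on the oriented edges, the sum is finite. Each element $z = p \si_b(r_k) p r_{ks} p$ satisfies $z^* z \leq p r_{ks} p$, so that $\Phi(z) = 0$ by \eqref{eq.kill} and the inequality $\Phi(z)^* \Phi(z) \leq \Phi(z^* z)$. Since $\Phi$ commutes with $\si_b$ and $p = p_F + c_F$, we obtain
\begin{equation}\label{eq.difference}
\si_b(y) - y = \Phi\bigl(p \, (\si_b(\chi) p - p \chi) \, p\bigr) = \Phi(p \, \si_b(\chi) \, c_F \, p) - \Phi(p \, c_F \, \chi \, p) \; .
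\end{equation}
Let $q$ and $q'$ be $(K \times L)$-domains. For every $a \in A$, we have
\begin{align*}
\|q \, \si_a(p \, \si_b(\chi) \, c_F \, p) \, q'\|_2 &\leq \|\si_a(c_F p) \, q'\|_2 = \|c_F p\|_{K \times L} \leq \|c_F\|_{K \times L} \; , \\
\|q \, \si_a(p \, c_F \, \chi \, p) \, q'\|_2 &\leq \|q \, \si_a(p c_F)\|_2 = \|p c_F\|_{K \times L} \leq \|c_F\|_{K \times L} \; .
\end{align*}
By convexity and lower semicontinuity, the outer bounds still hold with $\Phi$ in place of $\si_a$. So \eqref{eq.tail} and \eqref{eq.difference} give $q (\si_b(y) - y) q' = 0$. Letting $q$ and $q'$ run through the $(K \times L)$-translates of $r$, we conclude that $\si_b(y) = y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.tree}]
Take $y_{vw}$ as in Lemma \ref{lem.edges} and put $x_v = p - \sum_{w \sim v} y_{vw} \in \cM_+^{B \times L}$. Then (i) and (iv) hold.

For $u \in V$ and $n \geq 0$, let $E_n(u)$ be the set of oriented edges $vw$ with $d(u,v) = n$ and $d(u,w) = n+1$. By \eqref{eq.edges}, $y_{vw}$ is the sum of $x_w$ and all $y_{ww'}$ with $w' \sim w$ and $w' \neq v$. By induction on $n$, it follows that
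\begin{equation}\label{eq.sphere}
\sum_{vw \in E_n(u)} y_{vw} = p - \sum_{v : d(u,v) \leq n} x_v \; .
\end{equation}
Since $K$ acts freely on the oriented edges, we can choose $t_{vw} \in K$ such that $t_{kv,kw} = k \, t_{vw}$ for all $k \in K$. Define the positive maps
$$\theta_{vw}(z) = y_{vw}^{1/2} \; \si_{t_{vw}}(z) \; y_{vw}^{1/2} \qquad\text{and}\qquad \Psi_{u,n}(z) = \frac{1}{n} \, \sum_{i=0}^{n-1} \; \sum_{vw \in E_i(u)} \theta_{vw}(z) \; .$$
Note that $\theta_{vw}(1) = \theta_{vw}(p) = y_{vw}$, because $y_{vw} \leq p$. So for $0 \leq z \leq 1$, \eqref{eq.sphere} shows that the sum of $\theta_{vw}(z)$ over any subset of $E_i(u)$ converges and lies between $0$ and $p$. In particular, $\Psi_{u,n}$ is well defined. It commutes with the actions of $B$ and $L$, because these groups fix $y_{vw}$ and commute with $K$. Also, $\si_k \circ \theta_{vw} = \theta_{kv,kw}$, so that
\begin{equation}\label{eq.move}
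\si_k \circ \Psi_{u,n} = \Psi_{ku,n} \quad\text{for all $k \in K$.}
\end{equation}
Let $u \sim u'$. Every edge of $E_i(u)$ other than $uu'$ belongs to $E_{i-1}(u')$ or $E_{i+1}(u')$. So the edges that occur in $\Psi_{u,n}$ but not in $\Psi_{u',n}$ all lie in $\{uu'\} \cup E_{n-1}(u)$. The same is true with $u$ and $u'$ exchanged. Hence,
$$\|\Psi_{u,n}(z) - \Psi_{u',n}(z)\| \leq 2/n \quad\text{whenever $0 \leq z \leq 1$.}$$
Fix a free ultrafilter $\omega$ on the positive integers. The weak limit $\Psi(z) = \lim_{n \to \omega} \Psi_{u,n}(z)$ is then independent of $u$. By \eqref{eq.move}, it belongs to $\cM^K$. Property (ii) passes to the limit, and (iii) follows from \eqref{eq.sphere}.
\end{proof}

\section{Couplings of direct products}

We now prove Theorem \ref{thm.B}, by applying Proposition \ref{prop.tree} to Cayley trees. An empty direct product is understood to be the trivial group.

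\begin{theorem}\label{thm.direct}
Let $\cM$ be a coupling of $G$ and $H$, and let $n,m \geq 0$. Let $A = A_1 \times \cdots \times A_n < G$ with every $A_i$ nonamenable, and let $K = K_1 \times \cdots \times K_m < H$ with every $K_j$ free of finite rank. If $A \prec K$, then $n \leq m$.
\end{theorem}
\begin{proof}
We use induction on $m$. If $m = 0$, then $A$ is finite and $n = 0$. So let $m, n \geq 1$. Write $A_0 = A_1 \times \cdots \times A_{n-1}$, $B = A_n$ and $L_j = \prod_{i \neq j} K_i$. If $A_0 \prec L_j$ for some $j$, the induction hypothesis gives $n - 1 \leq m - 1$. We suppose that $A_0 \not\prec L_j$ for all $j$ and reach a contradiction.

Choose a nonzero projection $p \in \cM^{A \times K}$ with $\tau_K(p) < +\infty$. Apply Proposition \ref{prop.tree} to $A_0 \times B$, to $K_j \times L_j$ and to the Cayley tree of $K_j$. We get positive maps $\Psi_j : \cM \to \cM^{K_j}$ that commute with the actions of $B$ and $L_j$, and satisfy $\Psi_j(1) = \Psi_j(p) = p$. Since $\Psi_j$ commutes with the action of $K_i$ for $i \neq j$, the composition $\Psi = \Psi_1 \circ \cdots \circ \Psi_m$ takes values in $\cM^K$. It is $B$-equivariant and $\Psi(1) = p$. As $0 < \tau_K(p) < +\infty$, the map $\tau_K \circ \Psi$ defines a nonzero $B$-invariant positive functional on $\cM$. This contradicts Lemma \ref{lem.basic}(iii).
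\end{proof}

\section{Couplings of free products}

In this section, we prove Theorem \ref{thm.C} and deduce Theorem \ref{thm.A}.

\begin{theorem}\label{thm.free}
Let $\cM$ be a coupling of $G = \free_{i \in I} G_i$ and $H = \free_{j \in J} H_j$. Assume that each $G_i$ and each $H_j$ is the direct product of an infinite group and a nonamenable group. For every $i \in I$, there is a $j \in J$ such that $G_i \prec H_j$ and $H_j \prec G_i$.
\end{theorem}

We use the Bass--Serre tree of $H$ with vertex set $V_H = H \sqcup \bigsqcup_{j \in J} H/H_j$, in which $h \in H$ is joined to every coset $h H_j$. The group $H$ acts freely on the oriented edges. Consequently, only the neutral element fixes two distinct vertices. We define $V_G$ in the same way. The theorem will follow from two applications of the next lemma.

\begin{lemma}\label{lem.vertices}
Let $\cM$ be a coupling of $G$ and $H = \free_{j \in J} H_j$. Let $A \times B < G$, with $A$ infinite and $B$ nonamenable. There exist $x_v \in \cM_+^{A \times B}$, $v \in V_H$, such that $\sum_v x_v = 1$ and $\si_h(x_v) = x_{hv}$ for all $h \in H$. If $x_v \neq 0$, then $A \times B \prec \operatorname{Stab}_H(v)$.
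\end{lemma}
\begin{proof}
Since $A$ is infinite, Proposition \ref{prop.tree} applies with $K = H$, $L = \{1\}$ and $p = 1$. The positive functional $\tau_H \circ \Psi$ is $B$-invariant, and thus zero by Lemma \ref{lem.basic}(iii). So $\Psi(1) = 0$. This means that the equivariant family $x_v \in \cM^B_+$ has sum $1$.

Take $a \in A$ and put $x'_v = \si_a(x_v)$. This is again an $H$-equivariant family in $\cM^B_+$ with sum $1$. Fix $v \neq w$ and consider $z = x_v^{1/2} \, x'_w \, x_v^{1/2} \in \cM^B_+$. The pairs $(hv,hw)$, $h \in H$, are all distinct, so that
$$\sum_{h \in H} \si_h(z) \leq \sum_{v',w' \in V_H} x_{v'}^{1/2} \, x'_{w'} \, x_{v'}^{1/2} = 1 \; .$$
Lemma \ref{lem.basic}(i) gives $\Tr(z) \leq \tau_H(1) < +\infty$, and then Lemma \ref{lem.basic}(ii), applied to $B$, gives $z = 0$. Thus $x'_w x_v = 0$ whenever $v \neq w$. Since both families have sum $1$, we find that $x_v = x'_v x_v = x'_v$. So $x_v$ is fixed by $A$.

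Finally, let $K_0 = \operatorname{Stab}_H(v)$. Then $K_0$ fixes $x_v$ and $\sum_{h \in H/K_0} \si_h(x_v) \leq 1$. By Lemma \ref{lem.basic}(i), $\tau_{K_0}(x_v) \leq \tau_H(1) < +\infty$, which proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.free}]
Lemma \ref{lem.vertices}, applied to $G_i$, gives a vertex $v \in V_H$ with $G_i \prec \operatorname{Stab}_H(v)$. Because $G_i$ is infinite, this stabilizer is nontrivial. Translating $v$, we get $G_i \prec H_j$ for some $j \in J$. Choose a nonzero projection $p \in \cM^{G_i \times H_j}$ with $\tau_{H_j}(p) < +\infty$.

Now apply Lemma \ref{lem.vertices} to $H_j$, with the roles of $G$ and $H$ exchanged. We obtain a $G$-equivariant family $z_u \in \cM_+^{H_j}$, $u \in V_G$, with sum $1$. The formula
$$\mu(u) = \tau_{H_j}(p \, z_u \, p)$$
defines a $G_i$-invariant measure on $V_G$ of total mass $\tau_{H_j}(p)$, which is finite and nonzero. Let $u_0 \in V_G$ be the vertex with stabilizer $G_i$. The infinite group $G_i$ acts freely on $V_G \setminus \{u_0\}$, so $\mu$ is concentrated at $u_0$. In particular $z_{u_0} \neq 0$, and the last statement of Lemma \ref{lem.vertices} gives $H_j \prec G_i$.
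\end{proof}

\begin{theorem}\label{thm.family}
Let $\cF$ and $\cF'$ be distinct subsets of $\{2,3,\ldots\}$. Then $G_\cF = \free_{n \in \cF} \F_2^n$ is not von Neumann equivalent to $G_{\cF'}$, and $L(G_\cF)$ is not W$^*$-correlated to $L(G_{\cF'})$.
\end{theorem}
\begin{proof}
Each of the two groups is trivial or icc, so its von Neumann algebra is a factor. By Lemma \ref{lem.corr}, it suffices to prove that $\cF = \cF'$ whenever $G_\cF$ and $G_{\cF'}$ have a coupling. Let $n \in \cF$. Since all indices are at least $2$, Theorem \ref{thm.free} applies. It provides $m \in \cF'$ such that the corresponding free factors satisfy $\F_2^n \prec \F_2^m$ and $\F_2^m \prec \F_2^n$. By Theorem \ref{thm.direct}, $n \leq m \leq n$. So $\cF \subset \cF'$, and exchanging the two groups gives $\cF' \subset \cF$.
\end{proof}

\end{document}
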